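\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\RN}{\R^\N}
\newcommand{\E}{\mathbin{\mathsf E}}
\newcommand{\F}{\mathbin{\mathsf F}}
\newcommand{\rH}{\mathbin{\mathsf H}}
\newcommand{\Eo}{\mathbin{\mathsf E_0}}
\newcommand{\Ei}{\mathbin{\mathsf E_1}}
\newcommand{\Et}{\mathbin{\mathsf E_3}}
\newcommand{\T}{{\mathsf T_2}}
\newcommand{\reb}{\le_{\mathrm B}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\wedge}
\newcommand{\done}[1]{\par\nopagebreak\hfill$\Box$~({\small\sl #1\/})\par}

\begin{document}

\title{A short proof of the weak dichotomy below ${\Ei}\times{\Et}$}
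\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kanovei's theorem that every equivalence
relation Borel reducible to ${\Ei}\times{\Et}$ lies, in the order of
Borel reducibility, either below the equality of countable sets of
reals or above $\Ei$. The first case comes down to one Vaught
transform. The second is a direct construction with finite sets of
points and needs no Gandy--Harrington forcing. The argument applies
to the product of $\Ei$ with any orbit equivalence relation.
\end{abstract}

Throughout, $\R$ stands for the Cantor space $2^\N$, and $a\Eo b$ means
that $a,b\in\R$ differ in finitely many digits. We are concerned with
three equivalence relations on $\RN$:
\[
\begin{array}{rcl}
x\Ei y &\text{iff}& x(k)=y(k)\text{ for all but finitely many }k\,;\\[0.6ex]
x\Et y &\text{iff}& x(k)\Eo y(k)\text{ for all }k\,;\\[0.6ex]
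x\mathbin{\T} y &\text{iff}& \{x(k):k\in\N\}=\{y(k):k\in\N\}\,.
\end{array}
\]
Domains of equivalence relations are Borel sets in Polish spaces, and
products of relations are taken coordinatewise. We write ${\E}\reb{\F}$
if some Borel map $\vartheta$, a \emph{reduction}, satisfies
$z\E z'\Longleftrightarrow\vartheta(z)\F\vartheta(z')$.

Every Borel equivalence relation strictly below $\Ei$ is reducible to
$\Eo$, by Kechris and Louveau \cite{kl}, and the same holds strictly
below $\Et$, by Hjorth and Kechris \cite{hk}. For the product of the
two, Kanovei \cite[Theorem~1]{kan} obtained the following result, which
we prove anew in this note.

\begin{theorem}[Kanovei]\label{main}
Every Borel equivalence relation ${\E}\reb{\Ei}\times{\Et}$ satisfies
{\bf either} ${\E}\reb\T$ {\bf or} ${\Ei}\reb{\E}$.
\end{theorem}

As noted in \cite{kan}, the options exclude each other: $\T$ is reducible
to the orbit equivalence relation of a Polish group action, and $\Ei$
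is not \cite[Section~4]{kl}.

We deduce Theorem~\ref{main} from a more general statement.

\begin{theorem}\label{gen}
Let $\F$ be the orbit equivalence relation of a Borel action of a
Polish group $\G$ on a Polish space $Y$. Every equivalence relation
${\E}\reb{\Ei}\times{\F}$ satisfies {\bf either}
${\E}\reb\T\times{\F}$ {\bf or} ${\Ei}\reb{\E}$.
\end{theorem}

To get Theorem~\ref{main}, let $\Gamma$ be the countable discrete group
of finite subsets of $\N$ under symmetric difference. It acts on $\R$ by
switching digits, and $\Et$ is the orbit relation of the coordinatewise
action of the Polish group $\G=\Gamma^\N$. So we only need
$\T\times{\Et}\reb\T$. The set
\[
\{\ang{0,x(k)}:k\in\N\}\cup\{\ang{k+1,a}:k\in\N\land a\Eo\xi(k)\}
\]
is a complete $(\T\times{\Et})$-invariant of $\ang{x,\xi}$, and it can be
enumerated in a Borel way. Coding each pair $\ang{k,a}$ by the real
$0^k1\cat a$ gives the reduction.

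The proof of Theorem~\ref{gen} divides into two cases in
Section~\ref{free}. It departs from \cite{kan} by treating the second
coordinate $\xi$ as a plain parameter, with no invariance required.
In Case~1 (Section~\ref{c1}), invariance is recovered afterwards by a
Vaught transform \cite{vau}. This replaces the extension and coding of
invariant functions and the calculus of traces in
\cite[Sections 1--4]{kan}. A few more lines (Section~\ref{hyp}) give the
next theorem, which for ${\F}={\Et}$ is the strengthening of the
{\bf either} option obtained in \cite[Theorem~3 and Section~5]{kan}.

\begin{theorem}\label{more}
In the setting of Theorem~\ref{gen}, suppose that ${\Ei}\not\reb{\E}$.
Then there are a Borel set $Q\subseteq\RN\times Y$, invariant under the
action of\/ $\G$ on the second factor, and a hyperfinite equivalence
relation $\rH$ on $Q$, such that $\E$ is Borel reducible to the
equivalence relation on $Q$ generated by $\rH$ and this action.
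\end{theorem}

In Case~2 (Sections \ref{c2}--\ref{build}) we work inside one closed set
lying over a single orbit, so the second coordinate needs no further
attention. We split finite families of \emph{points} instead of systems
of $\Sigma^1_1$ sets, and take limits in an ordinary complete metric.
One lemma (Lemma~\ref{double}) then does the work of the forcing and of
the shrinking and splitting lemmas in \cite[Sections 7--12]{kan}.

Several ideas are inherited. Dividing into cases according to whether a
sequence is hyperarithmetic in its tails goes back to \cite{kl}, as does
the general shape of the embedding of $\Ei$; see also
\cite[Ch.~8]{book}. From \cite{kan} we take the truncation in
Lemma~\ref{trunc}, the use of countable subsets of $\Ei$-classes as
invariants, the aim of embedding $\Ei$ over a single orbit, and the
bookkeeping functions $\varphi$ and $\nu$. Proofs of the
Kechris--Louveau dichotomy without Gandy--Harrington forcing were given
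by Clemens, Lecomte and Miller \cite{clm} and by de Rancourt and Miller
\cite{rm}. The latter paper also has dichotomies for countable unions of
suitable potentially $F_\sigma$ relations, a class which does not
contain $\Et$. None of these dichotomies is used below.

\subsection{Preliminaries: the standard tools}\label{pre}

From the effective theory we need the usual closure properties of
$\Sigma^1_1$, the representation of a $\Sigma^1_1(b)$ set as the
projection of a $\Pi^0_1(b)$ set along $\N^\N$, and two facts.

\begin{itemize}
\item[(A)] The relation ``$a\in\Delta^1_1(b)$'' is $\Pi^1_1$ in
$\ang{a,b}$; see \cite[Section~4D]{mos}.

\item[(B)] Every member of a finite $\Sigma^1_1(b)$ set $A\subseteq\R$
is $\Delta^1_1(b)$. Indeed, after intersecting $A$ with a basic clopen
set we have $A=\{a\}$, and then $a(n)=i$ iff
$\exists\,c\in A\;(c(n)=i)$.
\end{itemize}

From the classical theory we need the Kuratowski--Ulam theorem, the
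perfect set theorem for Borel sets, Lusin's separation theorem
\cite[8.41, 13.6, 14.7]{kec}, and the following. Here $X$ is a standard
Borel space and $X'$ is a Polish space.

\begin{itemize}
\item[(C)] (Novikov \cite[28.5]{kec}) If analytic sets $A_m\subseteq X$,
$m\in\N$, have empty intersection, then so do some Borel sets
$D_m\supseteq A_m$.

\item[(D)] (Montgomery--Novikov \cite[16.1]{kec}) If
$D\subseteq X\times X'$ is Borel, then so is the set of all $x\in X$
whose section $D_x$ is non-meager.

\item[(E)] (Lusin--Novikov \cite[18.10]{kec}) If $D\subseteq X\times X'$
is Borel and all sections $D_x$ are non-empty and countable, then there
are Borel maps $c_i:X\to X'$ with $D_x=\{c_i(x):i\in\N\}$ for all $x$.
\end{itemize}

\subsection{Free coordinates and the two cases}\label{free}

We start {\bf the proof of Theorem~\ref{gen}}. Let $Z$ be the domain of
$\E$ and let $z\mapsto\ang{f(z),h(z)}$ be a Borel reduction of $\E$ to
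${\Ei}\times{\F}$. Up to Borel isomorphism, $Z$ and $Y$ are Borel subsets
of $\R$. We assume that $\F$ and the graphs of $f$ and $h$ are lightface
$\Sigma^1_1$. In general they are $\Sigma^1_1$ in some real, which is
then added as a parameter to every effective notion below. Consider the
$\Sigma^1_1$ set
\[
P=\{\ang{x,\xi}\in\RN\times Y:\exists\,z\in Z\;(x=f(z)\land h(z)\F\xi)\}.
\]
It is invariant under the action of $\G$ on the second factor.

For $x\in\RN$, write $x\res_{>p}$ for the sequence
$\ang{x(p+1),x(p+2),\dots}$.

\begin{definition}
The set of \emph{free coordinates} of $x\in\RN$ over $\xi\in\R$ is
\[
\Fr(x,\xi)=\{p\in\N: x(p)\notin\Delta^1_1(\xi,x\res_{>p})\}.
\]
Put $L=\{\ang{x,\xi}\in\RN\times\R:\Fr(x,\xi)=\varnothing\}$.
\end{definition}

By (A), the relation $p\in\Fr(x,\xi)$ is $\Sigma^1_1$, and hence $L$ is
$\Pi^1_1$. Whether $p$ is free does not depend on the terms $x(q)$,
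$q<p$.

\begin{lemma}\label{small}
For any $x$ and $\xi$, only countably many $y$ satisfy $y\Ei x$ and
$\ang{y,\xi}\in L$.
\end{lemma}

\begin{proof}
Fix $m$ and count those $y$ which agree with $x$ at all $p\ge m$.
Only countably many reals are $\Delta^1_1$ in a given parameter. So
there are countably many possibilities for $y(m-1)$, for each of them
countably many for $y(m-2)$, and so on down to $y(0)$.
\end{proof}

\begin{description}
\item[Case 1:] $\Fr(x,\xi)$ is finite for all $\ang{x,\xi}\in P$.
This will give ${\E}\reb\T\times{\F}$.

\item[Case 2:] $\Fr(x,\xi)$ is infinite for some $\ang{x,\xi}\in P$.
This will give ${\Ei}\reb{\E}$.
\end{description}

\subsection{Case 1: countable invariants}\label{c1}

Let $x^m$ be the result of replacing $x(0),\dots,x(m-1)$ in $x$ by the
zero real.

\begin{lemma}\label{trunc}
There is a Borel set $B\subseteq L$ such that every $\ang{x,\xi}\in P$
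satisfies $\ang{x^m,\xi}\in B$ for some $m$.
\end{lemma}

\begin{proof}
If $\Fr(x,\xi)\subseteq[0,m)$ then $\ang{x^m,\xi}\in L$. So in Case~1
the analytic sets $A_m=\{\ang{x,\xi}\in P:\ang{x^m,\xi}\notin L\}$ have
empty intersection. Take $D_m$ as in (C). The set
\[
\{\ang{x^m,\xi}: m\in\N\land\ang{x,\xi}\in P\smallsetminus D_m\}
\]
is an analytic subset of the co-analytic set $L$. By separation it is
included in a Borel set $B\subseteq L$. This $B$ works because
$\bigcap_mD_m=\varnothing$.
\end{proof}

Now take the Vaught transform of $B$ in the second coordinate:
\[
Q=\bigl\{\ang{y,\xi}\in\RN\times Y:
\{g\in\G:\ang{y,g\cdot\xi}\in B\}\text{ is non-meager in }\G\bigr\}.
\]
This set is Borel by (D). It is invariant under the action of $\G$ on
the second factor, since right translations of $\G$ preserve category.
Therefore the Borel set
\[
C(x,\xi)=\{y\in\RN: y\Ei x\land\ang{y,\xi}\in Q\}
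\]
depends only on the $({\Ei}\times{\F})$-class of
$\ang{x,\xi}\in\RN\times Y$.

\begin{lemma}\label{ctbl}
Each set $C(x,\xi)$ is countable. If $\ang{x,\xi}\in P$ then it is
non-empty.
\end{lemma}

\begin{proof}
If $C(x,\xi)$ is uncountable, it includes a Cantor set $K$. Consider
the Borel set
\[
\{\ang{y,g}\in K\times\G:\ang{y,g\cdot\xi}\in B\}.
\]
Its section at any $g\in\G$ is countable by Lemma~\ref{small}, hence
meager in $K$. Its section at any $y\in K$ is non-meager in $\G$, because
$\ang{y,\xi}\in Q$. This contradicts the Kuratowski--Ulam theorem.

If $\ang{x,\xi}\in P$ then $\ang{x,g\cdot\xi}\in P$ for all $g$. By
Lemma~\ref{trunc}, the sets $\{g:\ang{x^m,g\cdot\xi}\in B\}$, $m\in\N$,
cover $\G$. One of them is non-meager, and for that $m$ we have
$x^m\in C(x,\xi)$.
\end{proof}

By the lemma and (E), there are Borel maps $c_i:Z\to\RN$ which enumerate
the sets $C_z=C(f(z),h(z))$. For $z,z'\in Z$ we have
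\[
z\E z'\quad\Longleftrightarrow\quad C_z=C_{z'}\ \land\ h(z)\F h(z').
\]
The forward implication is the invariance of $C$. Conversely, any member
of $C_z=C_{z'}$ is $\Ei$-equivalent to both $f(z)$ and $f(z')$, so
$f(z)\Ei f(z')$. After identifying $\RN$ with $\R$ by a homeomorphism,
we see that $z\mapsto\ang{\ang{c_i(z)}_{i\in\N},h(z)}$ reduces $\E$ to
$\T\times{\F}$.
\done{Case 1 of Theorem~\ref{gen}}

\subsection{Case 1: the hyperfinite relation}\label{hyp}

This section is needed only for Theorem~\ref{more}. The hypothesis of
that theorem rules out Case~2, by the sections that follow, so the set
$Q$ and the map $c_0$ are available. On $Q$, let
$\ang{x,\xi}\rH\ang{y,\eta}$ mean that $x\Ei y$ and $\xi=\eta$. Like
$\Ei$, the relation $\rH$ is an increasing union of smooth Borel
equivalence relations, and its classes are countable by
Lemma~\ref{ctbl}. Any relation with these two properties is hyperfinite
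\cite[Theorem~5.1]{djk}.

Together with the action, $\rH$ generates the restriction of
${\Ei}\times{\F}$ to $Q$, because equivalent points $\ang{x,\xi}$ and
$\ang{y,\eta}$ of $Q$ are linked through $\ang{x,\eta}\in Q$. The map
$z\mapsto\ang{c_0(z),h(z)}$ reduces $\E$ to this restriction.
\done{Theorem~\ref{more}, modulo Case 2}

\subsection{Case 2: a splitting system of points}\label{c2}

Fix $\ang{x_0,\xi}\in P$ such that the set
$I=\Fr(x_0,\xi)=\{p_0<p_1<\dots\}$ is infinite. The set
$\{\ang{f(z),z}:z\in Z\land h(z)\F\xi\}$ is $\Sigma^1_1(\xi)$, so it is
the projection of a $\Pi^0_1(\xi)$ set
\[
W\subseteq\RN\times\R\times\N^\N.
\]
In particular $W$ is closed. Fix a compatible complete metric on $W$,
bounded by~$1$. For $w=\ang{x,z,\alpha}\in W$ we write $\zeta(w)=z$, and
we write $w(p)$, $w\res_{>p}$, $\Fr(w)$ for $x(p)$, $x\res_{>p}$,
$\Fr(x,\xi)$. With the convention $\sup\varnothing=-1$, put
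\[
\delta(v,w)=\sup\{p:v(p)\ne w(p)\}\qquad(v,w\in W).
\]
For each integer $p\ge-1$, the condition $\delta(v,w)\le p$ is closed
and the condition $\delta(v,w)\ge p$ is open. Since all the points
$h(\zeta(w))$ lie in the orbit of $\xi$,
\begin{equation}\label{red}
\zeta(v)\E\zeta(w)\quad\Longleftrightarrow\quad\delta(v,w)<\infty.
\end{equation}
The set $V=\{w\in W:I\subseteq\Fr(w)\}$ is non-empty, because $x_0$ is
the first component of a point of $W$. We will not need $I$ or $V$ to be
definable from $\xi$.

Fix a bijection $n\mapsto\ang{k_n,j_n}$ of $\N$ onto $\N\times\N$, and
let $\varphi(n)=p_{k_n}\in I$. For dyadic sequences $s,t$ of equal
length, finite or infinite, put
\[
\nu[s,t]=\sup\{\varphi(n):s(n)\ne t(n)\}.
\]
A \emph{splitting system} consists of points $w_s\in V$ and relatively
clopen sets $U_s\subseteq W$, for $s\in2^{<\omega}$, such that for all
$n$ and all $s,t\in2^n$:
\begin{itemize}
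\item[(i)] $w_s\in U_s$, \ $\operatorname{diam}U_s\le2^{-n}$, \ and
$U_{s\cat0}\cup U_{s\cat1}\subseteq U_s$;
\item[(ii)] $\delta(w_s,w_t)=\nu[s,t]$;
\item[(iii)] $\delta(v,w)\ge\nu[s,t]$ whenever $v\in U_s$ and
$w\in U_t$.
\end{itemize}

\subsection{Case 2: the system yields a reduction}\label{yield}

Suppose that a splitting system is given. By (i), for each $a\in2^\N$
the points $w_{a\res n}$ converge to a point
$w_a\in\bigcap_nU_{a\res n}$, and $a\mapsto w_a$ is continuous. Moreover
\begin{equation}\label{lim}
\delta(w_a,w_b)=\nu[a,b]\qquad\text{for all }a,b\in2^\N.
\end{equation}
Indeed, $\nu[a,b]=\sup_n\nu[a\res n,b\res n]$, so (iii) gives the
inequality $\ge$. If $\nu[a,b]$ is finite, then by (ii) the closed
condition $\delta\le\nu[a,b]$ holds for every pair
$\ang{w_{a\res n},w_{b\res n}}$, and so it holds in the limit.

For $x\in\RN$ define $\hat x\in2^\N$ by $\hat x(n)=x(k_n)(j_n)$. Then
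$\nu[\hat x,\hat y]=\sup\{p_k:x(k)\ne y(k)\}$, which is finite exactly
when $x\Ei y$. By \eqref{red} and \eqref{lim}, the continuous map
$x\mapsto\zeta(w_{\hat x})$ reduces $\Ei$ to $\E$.

\subsection{Case 2: how to double a finite family}\label{dbl}

\begin{lemma}\label{double}
Let $p\in I$ and let $S$ be a finite set. For $s\in S$, let $w_s\in V$
and let $U_s$ be a neighbourhood of $w_s$ in $W$. Then there are points
$w'_s\in V\cap U_s$ such that, for all $s,t\in S$,
\[
\delta(w'_s,w'_t)=\delta(w_s,w_t)\qquad\text{and}\qquad
\delta(w_s,w'_t)=\max\{p,\delta(w_s,w_t)\}.
\]
\end{lemma}

\begin{proof}
We may assume that each $U_s$ is the intersection of $W$ with a basic
clopen set. The condition $\delta(w_s,w_t)<p$ defines an equivalence
relation on $S$, whose classes we call \emph{blocks}. Consider a block
$J$, and let $y$ be the common value of $w_s\res_{>p}$ for $s\in J$. Let
$A_J$ be the set of all $a\in\R$ for which there exist points
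$v_s\in U_s$, $s\in J$, such that for all $s,t\in J$:
\begin{itemize}
\item[(a)] $v_s(p)=a$ and $v_s\res_{>p}=y$;
\item[(b)] $\delta(v_s,v_t)=\delta(w_s,w_t)$;
\item[(c)] $I\cap[0,p]\subseteq\Fr(v_s)$.
\end{itemize}
Apart from $\xi$ and $y$, the parameters in this definition are finitely
many integers: codes of the basic clopen sets, the numbers
$\delta(w_s,w_t)$, and the elements of $I\cap[0,p]$. Since freeness is
$\Sigma^1_1$, the set $A_J$ is $\Sigma^1_1(\xi,y)$. The choice $v_s=w_s$
shows that $A_J$ contains the common value of $w_s(p)$, $s\in J$. This
real is not $\Delta^1_1(\xi,y)$, because $p\in I\subseteq\Fr(w_s)$. So
$A_J$ is infinite by (B).

We can therefore pick reals $a_J\in A_J$, one for each block, that differ
from each other and from all $w_s(p)$, $s\in S$. Let $w'_s$, $s\in J$, be
points witnessing $a_J\in A_J$. Then $w'_s\in V$: a coordinate $q\in I$
is free for $w'_s$ by (c) if $q\le p$, and by (a) and $w_s\in V$ if
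$q>p$.

If $\delta(w_s,w_t)>p$, both required equalities hold because no
coordinate above $p$ has changed. Otherwise the points
$w_s,w_t,w'_s,w'_t$ all agree above $p$. As $w_s(p)\ne w'_t(p)$, we get
$\delta(w_s,w'_t)=p$, which is the second equality. The first one is (b)
if $s$ and $t$ lie in one block. If they lie in different blocks, then
$w_s(p)\ne w_t(p)$ and $w'_s(p)\ne w'_t(p)$, so both sides equal $p$.
\end{proof}

\subsection{Case 2: building the system}\label{build}

For the empty sequence $\Lambda$, take any $w_\Lambda\in V$ and put
$U_\Lambda=W$. Given $w_s$ and $U_s$ for all $s\in2^n$, apply
Lemma~\ref{double} with $S=2^n$ and $p=\varphi(n)$, and put
\[
w_{s\cat0}=w_s,\qquad w_{s\cat1}=w'_s.
\]
The number $\nu[s\cat i,t\cat j]$ equals $\nu[s,t]$ if $i=j$, and
$\max\{p,\nu[s,t]\}$ if $i\ne j$. So the two equalities of the lemma
give (ii) at level $n+1$. In particular the new points satisfy the
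finitely many inequalities in (iii). These inequalities are open
conditions, so sufficiently small clopen neighbourhoods
$U_{s\cat i}\subseteq U_s$ of the points $w_{s\cat i}$ satisfy (i) and
(iii). Thus a splitting system exists, and ${\Ei}\reb{\E}$ by
Section~\ref{yield}.
\done{Case 2, and Theorems \ref{main}, \ref{gen} and \ref{more}}

\begin{thebibliography}{10}

\bibitem{clm}
J.~D. Clemens, D.~Lecomte, and B.~D. Miller.
Essential countability of treeable equivalence relations.
\emph{Adv. Math.}, 265:1--31, 2014.

\bibitem{djk}
R.~Dougherty, S.~Jackson, and A.~S. Kechris.
The structure of hyperfinite Borel equivalence relations.
\emph{Trans. Amer. Math. Soc.}, 341:193--225, 1994.

\bibitem{hk}
G.~Hjorth and A.~S. Kechris.
Recent developments in the theory of Borel reducibility.
\emph{Fund. Math.}, 170:21--52, 2001.

\bibitem{kan}
V.~Kanovei.
A weak dichotomy below $E_1\times E_3$.
arXiv:0707.2706, 2007.

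\bibitem{book}
V.~Kanovei.
\emph{Borel Equivalence Relations: Structure and Classification}.
University Lecture Series 44. Amer. Math. Soc., 2008.

\bibitem{kec}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{kl}
A.~S. Kechris and A.~Louveau.
The classification of hypersmooth Borel equivalence relations.
\emph{J. Amer. Math. Soc.}, 10:215--242, 1997.

\bibitem{mos}
Y.~N. Moschovakis.
\emph{Descriptive Set Theory}, second edition.
Amer. Math. Soc., 2009.

\bibitem{rm}
N.~de Rancourt and B.~D. Miller.
A dichotomy for countable unions of smooth Borel equivalence relations.
arXiv:2105.05362, 2021.

\bibitem{vau}
R.~Vaught.
Invariant sets in topology and logic.
\emph{Fund. Math.}, 82:269--294, 1974.

\end{thebibliography}

\end{document}
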